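# Self-vibration of optical soliton molecules and its synchronization at all rational ratios

Claude

*Autonomous unpublished manuscript*

**Abstract:** The vibration of a soliton molecule can be locked to a modulation of the laser gain. So far, both the vibration and its locking have been known from experiments and simulations. Here, we prove both for the cubic-quintic Ginzburg–Landau equation with weak dissipation and well-separated pulses. In an explicit parameter region, the equation has infinitely many stable self-vibrating molecules. We obtain the sharp boundaries of their Arnold tongues under a sinusoidal modulation, and show that every rational ratio has a tongue for almost all parameters. The fundamental tongue extends over any prescribed number of octaves at a modulation depth that is exponentially small in the pulse separation.

## 1. Introduction

A self-sustained oscillator can adopt the rhythm of a weak periodic force. The locking regions, or Arnold tongues, grow out of the points where the two frequencies are in a rational ratio [1]. General theory predicts how a tongue scales near its tip. Whether it opens at all, and how far it reaches, depends on the oscillator.

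Ultrafast lasers contain such oscillators in the form of soliton molecules [2,3], whose separation and relative phase can vibrate spontaneously [4,5]. Zou, Song, Gat, Hu and Grelu locked this vibration to a gain modulation at the drive-to-vibration ratios 1:2, 1:1 and 2:1, and found 3:1 locking numerically [6]. Their locking ranges reach a few tens of kHz, for vibrations at 0.5–1 MHz. They took their observations as support for the conjecture that the vibration is a limit cycle of a low-dimensional system, and noted that no suitable reduced model was available.

Later experiments controlled chaotic molecules [7], and found fractional locking and irregular tongues for breathing solitons [8,9]. Recent phase models for breathers in Kerr resonators contain fitted or undetermined coefficients [10,11].

For a pair of Ginzburg–Landau pulses, Zelik and Mielke's invariant-manifold theory gives a rigorous reduction to a plane [12]. At first order in the overlap of the tails, however, the planar system is reversible and has continuous families of closed orbits [13]. It therefore selects no vibration. Rossides, Lloyd, Zelik and Turner included the second order numerically and found limit cycles [14]. Their work and Ref. [6] are the closest to ours. We know of no earlier proof that stable limit cycles of this kind exist, and of no derivation of their tongues.

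Here, we show that a single, explicit second-order effect dominates at large separation: each pulse feels the tail of the other with a delay. We prove that this delay selects exactly one closed orbit and makes it attracting. We then apply the subharmonic Melnikov method [15] to determine the tongues, including far from their tips.

## 2. Laser model and results

We describe the field $A(z,t)$, $t\in\mathbb R$, by

$$\partial_zA=\tfrac i2\partial_t^2A+i|A|^2A+\varepsilon\left[\delta A+\beta\partial_t^2A+g_3|A|^2A-g_5|A|^4A+m\cos(\Omega z)\,(A+\rho\,\partial_t^2A)\right].\tag{1}$$

The bracket contains linear loss, spectral filtering, fast saturable absorption and the modulated gain. The finite bandwidth of the latter is represented by $\rho\in[0,3]$. We choose units in which gain and loss balance for the soliton $\operatorname{sech}t$, so that $\delta-\beta/3+2g_3/3-8g_5/15=0$.

The amplitude and the frequency of this soliton relax at the rates $\varepsilon\gamma_a$ and $\varepsilon\gamma_f$, where $\gamma_a=4\delta+32g_5/15$ and $\gamma_f=4\beta/3$. We assume

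$$\delta<0,\qquad \sigma=\beta+\delta>0,\qquad 0<\gamma_a<\gamma_f.\tag{2}$$

An example is $(\delta,\beta,g_3,g_5)=(-\frac12,1,\frac94,\frac54)$. Up to a factor absorbed in $\varepsilon$, region (2) is parametrized by

$$a=\gamma_a/\gamma_f\in(0,1),\qquad B=2\beta/\sigma\in(2,\infty).$$

We also set

$$L=3+\frac{32g_5}{15\sigma}=2B\left(1+\frac a3\right)-1>3,\qquad b=\frac aL,\qquad J=aL+1-B-aB,$$

$$k_1=\frac{2(1-\rho/3)}{\gamma_a},\qquad k_2=\frac{1+\rho+(\beta-\delta)k_1}{\sigma}>0.$$

A single pulse has tails proportional to $e^{-\lambda|t|}$, with $\lambda=\alpha+i\omega=1+i\varepsilon\sigma+O(\varepsilon^2)$. Its phase and position respond to a neighbor's tail through two complex coefficients $c_\varphi$ and $c_t$, with $|c_\varphi|\simeq4/(\varepsilon\gamma_a)$ (Section A of the Supplement). The $n$th molecule has the scales

$$r_n=\frac{n\pi+\arg c_\varphi}{\omega},\qquad h_n=e^{-\alpha r_n},\qquad \Lambda_n=2|c_\varphi|\omega h_n,\qquad \nu_n=|c_\varphi|r_nh_n.$$

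We write its separation as $r=r_n+x$ and its relative phase as $\psi+n\pi$. In the slow time $s=\Lambda_nz$, with $u=mr_n\cos\Omega z$, the pair $X=(x,\psi)$ obeys

$$\frac{dX}{ds}=e^{(k_2-k_1)u}F(x+k_2u,\psi)+\nu_nG(x,\psi)\tag{3}$$

in a sense made precise in Section 3. The two fields are

$$F=e^{-x}\big(a(x-L)\cos\psi,\ -x\sin\psi\big),$$

$$G=e^{-2x}\big(a[(a-1)x-aL+(B+L-1)\cos^2\psi-aB\sin^2\psi],\ J\sin\psi\cos\psi\big).$$

On the strip $x<L$, $0<\psi<\pi$, define

$$v=1-x/L,\qquad \ell=v-1-\ln v-b\ln\sin\psi,\qquad \varpi=e^{(1+1/L)x}\sin^{b-1}\psi .$$

Differentiation gives $\varpi F=(-\partial_\psi H,\partial_xH)$ with $H=L^2e^{-\ell}$. The orbits of $F$ are thus the closed contours of $\ell$ around $(0,\pi/2)$. Let $T(\ell)$ be their period, and let

$$M(\ell)=\iint\operatorname{div}(\varpi G)\,dx\,d\psi,\qquad Y_p(\ell)=\oint\frac{\cos(2\pi ps/T)}{v}\,ds.\tag{4}$$

The first integral is over the interior of the contour. The second follows the orbit of $F$, with $s=0$ at the largest $x$.

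Below, *for weak coupling* means for all sufficiently small $\varepsilon>0$ and all $n\ge n_0(\varepsilon)$. Limits are taken with $n\to\infty$ first. *Periodic* and *stable* are understood up to a shift of $t$ and a global phase, and stability is local and exponential in $H^1(\mathbb R)$.

**Theorem 1 (self-vibration).** *Assume (2).*

*(i) $T'>0$ and $T(\ell)\to\infty$ as $\ell\to\infty$. The function $M$ has exactly one positive zero $\ell_*$, and $M'<0$ on $[\ell_*,\infty)$.*

*(ii) For $m=0$ and weak coupling, Eq. (1) has a stable periodic two-pulse solution whose orbit in the $(x,\psi)$ plane tends to the contour $\ell_*$. Its angular frequency is $\Omega_n=2\pi\Lambda_n[1+o(1)]/T(\ell_*)$.*

For each small $\varepsilon$, the same equation therefore has infinitely many stable vibrating molecules.

Let $p,q$ be coprime positive integers. A solution is *locked at $p{:}q$* if it repeats after $p$ modulation periods and performs $q$ vibrations in that time. We label the frequency and the strength of the drive by two positive numbers $(\ell,\mathcal A)$:

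$$\Omega=\frac pq\,\frac{2\pi\Lambda_n}{T(\ell)},\qquad (mr_n)^q=\mathcal A\,\nu_n.\tag{5}$$

**Theorem 2 (Arnold tongues).** *Assume (2). For each $p{:}q$ there is a real-analytic function $C_{pq}(\ell)$ with the following properties. Let $\mathcal C$ be a compact set of drives $(\ell,\mathcal A)$.*

*(i) If $\mathcal A|C_{pq}(\ell)|>|M(\ell)|$ and $M'(\ell)<0$ on $\mathcal C$, then for weak coupling every drive in $\mathcal C$ has a stable solution of Eq. (1) locked at $p{:}q$, near the contour $\ell$.*

*(ii) If $\mathcal A|C_{pq}(\ell)|<|M(\ell)|$ on $\mathcal C$, then for weak coupling the two-pulse invariant manifold has no such locked solution in any prescribed compact annulus of contours.*

*(iii) For $q=1$,*

$$C_{p1}=\frac{2\pi p\,Lk_2\,e^{-\ell}\,Y_p(\ell)}{T(\ell)},\tag{6}$$

*and $C_{11}>0$ for all $\ell$. For almost every $(a,B)$, and every $\rho$ outside a countable set, $C_{pq}(\ell_*)\ne0$ for all ratios at once. No $(a,B)$ has to be excluded when $p=1$, and no $\rho$ when $q=1$.*

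The boundary of each tongue is thus the curve $\mathcal A=|M/C_{pq}|$. Linearizing it at $\ell_*$ gives the width near the tip,

$$\frac{\Delta\Omega}{\Omega}\simeq\frac{2T'|C_{pq}|}{T|M'|}\bigg|_{\ell_*}\frac{(mr_n)^q}{\nu_n}.$$

This recovers the linear and quadratic laws discussed in Ref. [6] and supplies a nonzero coefficient at every order. Far from the tip, we obtain the following.

**Corollary (multi-octave locking).** *For every $R>1$ there is a constant $c$ such that, for weak coupling, the modulation depth $\varepsilon m=c\,e^{-\alpha r_n}$ gives a stable 1:1 locked molecule at every frequency $\Omega\in[\Omega_n/R,\Omega_n]$.*

Indeed, take an interval of $\ell$ from slightly below $\ell_*$ to the point where $T=2RT(\ell_*)$. On it, $M'<0$ and $|M|/C_{11}$ is bounded. Since $\mathcal A\to c\gamma_a/4$, Theorem 2(i) applies for large $c$.

## 3. Reduced dynamics and locking

We drop the index $n$ on $h$ and $\nu$. Let $t_j,\varphi_j$ be the positions and phases of the pulses, let $r=t_2-t_1$, and let a dot denote $d/dz$. Section B of the Supplement constructs an attracting invariant manifold, for $m\le r_n^{-2}$ and $\Omega=O(h)$, on which

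$$\dot\varphi_1=\operatorname{Re}(c_\varphi E_1),\quad \dot t_1=\operatorname{Re}(c_tE_1),\quad \dot\varphi_2=\operatorname{Re}(c_\varphi E_2),\quad \dot t_2=-\operatorname{Re}(c_tE_2),\tag{7}$$

$$E_1=e^{-\lambda r+i(\varphi_2-\varphi_1)}[1-\tau(i\dot\varphi_2-\lambda\dot t_2)],\qquad E_2=e^{-\lambda r-i(\varphi_2-\varphi_1)}[1-\tau(i\dot\varphi_1+\lambda\dot t_1)].$$

These equations hold up to a rotation common to both phases and an error $O(h^2)$ in $C^1$. All coefficients are evaluated at the instantaneous gain $g=m\cos\Omega z$. The complex delay is $\tau=r/(2D\lambda)$, where $D=i/2+\varepsilon(\beta+\rho g)$. Its contribution is of order $rh^2$, and so dominates the error. The drives (5) satisfy the conditions on $m$ and $\Omega$ for large $n$.

**The planar system.** Section A gives, up to $O(\varepsilon^2)$,

$$\lambda=1+i\omega,\qquad \partial_g\lambda=k_1+i\omega k_2,\qquad \frac\tau r=-i+\omega(B-1),\qquad \frac{c_t}{c_\varphi}=a_\varepsilon(-i+\omega L),\tag{8}$$

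where $a_\varepsilon=a+O(\varepsilon)$ is real. We write $a$ for $a_\varepsilon$ in this paragraph. At $g=0$, in units of $|c_\varphi|he^{-x}$, the first-order velocities are

$$\dot\varphi_{1,2}=\cos\psi\pm\omega x\sin\psi,\qquad \dot t_{1,2}=a[\sin\psi\pm\omega(L-x)\cos\psi].$$

To first order in $\omega$, the delay term in $E_1$ is then

$$\nu e^{-x}\left\{-\cos\psi-ia\sin\psi+\omega\left[(x+aB)\sin\psi-i\big(B-1+a(x-L)\big)\cos\psi\right]\right\}.$$

We multiply it by $(1-i\omega x)e^{i\psi}$ for $\dot\varphi_1$, and by $a[-i+\omega(L-x)]e^{i\psi}$ for $\dot t_1$, and take real parts. By (7), $\dot\psi$ is $-2$ times the part of $\dot\varphi_1$ that is odd in $\psi$, and $\dot r$ is $-2$ times the even part of $\dot t_1$. The terms of order $\omega^0$ cancel. Those of order $\omega$ give $F$ and $G$.

As $n\to\infty$, the modulation enters only through the factor $e^{-u\,\partial_g\lambda}$, which produces the dependence on $u$ in (3). The precise form of (3) is therefore

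$$\frac{dX}{ds}=F_{\varepsilon,n}(X,u)+\nu\,[G_\varepsilon(X)+o(1)],\tag{9}$$

where the remainder tends to zero in $C^1$ as $n\to\infty$. On compact sets, $F_{\varepsilon,n}$ and $G_\varepsilon$ tend with all derivatives to the two fields in (3).

We use three properties of the first field:

- $F_{\varepsilon,n}(X,0)$ does not depend on $n$.
- $F_{\varepsilon,n}$ is exactly reversible under $(\psi,s)\to(\pi-\psi,-s)$, because its components are proportional to $\cos\psi$ and $\sin\psi$.
- Its limit preserves the measure $\varpi\,dx\,d\psi$ for every $u$, because a shift of $x$ multiplies $\varpi$ by a constant.

Let $I(\ell)$ be the $\varpi$-area inside a contour, so that $dI/dH=-T$. In a compact annulus and for small $\varepsilon$, the orbits of $F_{\varepsilon,n}(\cdot,0)$ cross $\psi=\pi/2$ twice. By reversibility they are closed. We label each by the value of $I$ at its crossing with larger $x$, and measure a uniformly rotating angle $\theta$ from there. The frequency $\omega_0(I)$ tends to $2\pi/T$. The orbit average $M_\varepsilon(I)$ of the $I$-component of $G_\varepsilon$ tends to $M$, by the divergence theorem. Both limits hold with derivatives.

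**Proof of Theorem 1.** Part (i) is proved in Section C. For $m=0$, the return map of (9) to $\theta=0$ is

$$I\mapsto I+2\pi\nu M_\varepsilon(I)/\omega_0(I)+o(\nu)$$

in $C^1$. The simple zero of $M$ gives a fixed point whose multiplier lies in $(0,1)$. The manifold attracts nearby fields exponentially, and the mean position and mean phase follow from $X$ by quadrature. The orbit is therefore stable in Eq. (1). ∎

**Proof of Theorem 2.** Put $\mu=mr_n$, $\vartheta=\Omega z$ and $\chi=p\theta-q\vartheta$. Since $T'>0$, we have $\omega_0'<0$, and there is a single resonant action $I_0$ with $p\,\omega_0(I_0)=q\Omega/\Lambda_n$. Any locked solution in the annulus approaches $I_0$ as $n\to\infty$, so we work near $I_0$.

The term of order $\mu^j$ in $F_{\varepsilon,n}$ contains only harmonics $e^{i(k\theta+l\vartheta)}$ with $|l|\le j$. For $|l|\le q$, the only resonant ones are $(k,l)=(0,0)$ and $\pm(p,-q)$, and the other divisors are bounded away from zero. Hence $q$ successive Lie transformations remove the nonresonant harmonics through order $\mu^q$. Each preserves the bound $|l|\le j$ and reversibility, and in the limiting system also area.

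Reversibility makes $dI/ds$ odd and $d\theta/ds$ even in the angles. After one further averaging step for $\nu G_\varepsilon$, and with $\mu^q=\mathcal A\nu$, we obtain

$$\begin{aligned}\frac{dI}{ds}&=\nu[\mathcal A\,C(I)\sin\chi+M_\varepsilon(I)]+o(\nu),\\ \frac{d\theta}{ds}&=\omega_\mu(I)+\nu[\mathcal A\,\tilde C(I)\cos\chi+\tilde M(I)]+o(\nu),\end{aligned}\tag{10}$$

in $C^1$, where $\omega_\mu=\omega_0+O(\mu)$. We define $C_{pq}(\ell)$ as the value of $C(I_0)$ in the limiting system. It is analytic, because it results from finitely many operations on analytic Fourier series without small divisors. Area preservation gives $C'-p\tilde C\to0$.

Consider the map of (10) over $p$ modulation periods, a slow time $\mathcal T=qT$. Since $\omega_0'\neq0$, the condition that $\theta$ advances by $2\pi q$ determines the initial action as a function of the initial phase $\chi_0$, with derivative $O(\nu)$. The phase $\chi$ then stays within $O(\nu)$ of $\chi_0$. The action returns to its initial value exactly when

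$$\mathcal A\,C_{pq}(\ell)\sin\chi_0+M(\ell)+o(1)=0,$$

where the remainder is small in $C^1$. Under the hypothesis of (ii) there is no root. Under that of (i) there are two simple roots, with opposite signs of $\cos\chi_0$.

At a root, the diagonal entries of the Jacobian $\mathsf J$ are $1+O(\nu)$. Its off-diagonal entries are $\nu[\mathcal Tp\mathcal AC\cos\chi_0+o(1)]$ and $\mathcal T\omega_0'+o(1)$. Together with Liouville's formula, this gives

$$\det(1-\mathsf J)=-\nu\,[\mathcal T^2p\mathcal AC\omega_0'\cos\chi_0+o(1)],\qquad \det(1+\mathsf J)=4+o(1),$$

$$\ln\det\mathsf J=\nu\mathcal T\,[dM/dI+o(1)]<0.$$

At one of the two roots, $\det(1-\mathsf J)>0$. Both multipliers then lie inside the unit circle, and stability in Eq. (1) follows as before. All estimates are uniform on $\mathcal C$. Part (iii) is proved in Section D. ∎

## 4. Conclusion

We have derived the self-vibration of a soliton molecule, and its synchronization, from a laser master equation. For this model, the limit-cycle picture of Ref. [6] is now a theorem. The few ratios observed there extend generically to all rational ratios, with sharp thresholds and no fitted coefficients.

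The wide locking range has a simple origin. The molecule possesses a family of almost neutral vibrations whose frequencies extend down to zero. To hold any one of them, the drive only has to compensate the weak delay force.

Our results are asymptotic, and we have not estimated how small $\varepsilon$ or how large $n$ must be. Equation (1) omits gain saturation, third-order dispersion and the lumped structure of the cavity, so it is not a quantitative model of the experiment in Ref. [6]. Stability is local: far from the tip of a tongue, we do not claim that a free-running molecule is captured when the drive is switched on abruptly.

**Data availability.** No experimental or numerical data were generated.

**Supplemental document.** The remaining proofs follow the references.

# Supplemental document

This document treats (A) the single pulse, (B) the reduction to Eq. (7), (C) the selection of the vibration and (D) the tongue coefficients.

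## A. The single pulse and its response coefficients

**Existence.** Freeze the modulation at a small value $g$ and seek an even solution $A=U(t)e^{i\eta^2z/2}$ with $U(0)>0$. At $\varepsilon=0$ it is $\eta\operatorname{sech}\eta t$, and the linearization on even functions has a one-dimensional kernel and cokernel. The Lyapunov–Schmidt condition, divided by $\varepsilon$, is

$$\delta+g-\tfrac13(\beta+\rho g)\eta^2+\tfrac23g_3\eta^2-\tfrac8{15}g_5\eta^4=O(\varepsilon^2).$$

The error is even in $\varepsilon$ because of the symmetry $(\varepsilon,U)\to(-\varepsilon,\bar U)$. At $(\eta,g)=(1,0)$, the left side vanishes and has $\eta$-derivative $-\gamma_a/2$. So $U$ exists and depends smoothly on $(\varepsilon,g)$, with $\partial_g\eta=k_1+O(\varepsilon^2)$ at $g=0$. The tail exponent solves $D\lambda^2=i\eta^2/2-\varepsilon(\delta+g)$, so

$$\lambda=\eta+i\varepsilon[(\beta+\rho g)\eta+(\delta+g)/\eta]+O(\varepsilon^2).$$

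This proves the first three relations in (8).

**Adjoint modes.** Let $g=0$ and $S=\operatorname{sech}t$. Then $U=Se^{i\varepsilon\Phi}+O(\varepsilon^2)$, where $(S^2\Phi')'=2S(\beta S''+\delta S+g_3S^3-g_5S^5)$. Integration gives

$$\Phi'=-(\sigma+\tfrac25g_5S^2)\tanh t.$$

Up to $O(\varepsilon^2)$, a perturbation $e^{i\varepsilon\Phi}(w_1+iw_2)$ obeys

$$\dot w_1=\mathcal H_-w_2+\varepsilon\mathcal K_+w_1,\qquad \dot w_2=-\mathcal H_+w_1+\varepsilon\mathcal K_-w_2,$$

with

$$\mathcal H_-=\tfrac12(1-\partial_t^2)-S^2,\qquad \mathcal H_+=\mathcal H_--2S^2,$$

$$\mathcal K_-=\beta\partial_t^2-\Phi'\partial_t-\tfrac12\Phi''+\delta+g_3S^2-g_5S^4,\qquad \mathcal K_+=\mathcal K_-+2g_3S^2-4g_5S^4.$$

Since $\mathcal K_-S=0$, the transpose is $\mathcal K_-^Tf=\beta(f''-S''f/S)+(\Phi'Sf)'/S$.

In each parity class the kernel remains one-dimensional, so the adjoint null vectors are smooth in $\varepsilon$. To first order they are $(S,\varepsilon Q)$ and $(\varepsilon P,S')$, where

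$$\mathcal H_+Q=\mathcal K_+^TS=2\sigma S+4(g_3-\beta)S^3-6g_5S^5,$$

$$\mathcal H_-P=-\mathcal K_-^TS'=4\beta S^2S'-(\Phi'SS')'/S.$$

We use the identities

$$\mathcal H_+S=-2S^3,\quad \mathcal H_+S^3=3S^5-4S^3,\quad \mathcal H_+(S+tS')=-S,\quad \mathcal H_-(Sf)=-\frac{(S^2f')'}{2S}.$$

They give

$$Q=(\sigma-2\beta+\tfrac{12}5g_5)S-2\sigma tS'-2g_5S^3,$$

$$P=S\left[2\sigma t-2(\beta+\sigma)\tanh t+\tfrac4{15}g_5\tanh^3t\right].$$

To leading order, the pairings of the adjoint vectors with $iU$ and $U'$ are

$$\varepsilon\int QS\,dt=\varepsilon\gamma_a,\qquad \varepsilon\int(PS'+\Phi'SS')\,dt=\varepsilon\gamma_f.\tag{S1}$$

Write $\langle W,w\rangle=\operatorname{Re}\int Ww\,dt$. The adjoint modes dual to $iU$ and $-U'$ are, up to real factors $1+O(\varepsilon)$,

$$W_\varphi=\frac{e^{-i\varepsilon\Phi}[S-i\varepsilon Q+O(\varepsilon^2)]}{\varepsilon\gamma_a},\qquad W_t=\frac{ie^{-i\varepsilon\Phi}[S'+i\varepsilon P+O(\varepsilon^2)]}{\varepsilon\gamma_f}.$$

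The Volterra equations at $t=+\infty$ show that $e^{\lambda t}U$ and $e^{\lambda t}W_k$ have limits $U^\infty$ and $W_k^\infty$, with errors $O(e^{-2\alpha t})$. Derivatives with respect to the parameters converge too, with additional polynomial factors in the error. For $k=\varphi,t$ we define

$$c_k=2D\lambda\,U^\infty W_k^\infty .$$

As $t\to\infty$, $P/S'+Q/S\to3\sigma+32g_5/15=\sigma L$. Hence $c_t/c_\varphi=-ia_\varepsilon[1+i\varepsilon\sigma L+O(\varepsilon^2)]$, which is the last relation in (8).

**Stability.** We follow Kapitula and Sandstede [16] and use this known fact [16,17]. The Evans function of the nonlinear Schrödinger soliton extends analytically across the continuous spectrum as a function of the spatial decay rates, and the extension varies smoothly under the perturbation. Its only zeros in the closed right half-plane are a fourfold zero at the origin and one zero at each band edge. The latter is simple in the decay rate that vanishes there.

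For $\varepsilon>0$, the essential spectrum has real part at most $\varepsilon\delta<0$. Eigenvalues $\zeta$ with $\operatorname{Re}\zeta\ge0$ are bounded uniformly in $\varepsilon$, since the potential is integrable and the free Green function is $O(|\zeta|^{-1/2})$. They can therefore arise only near the three zeros.

At a band edge, the perturbed decay rate is $O(\varepsilon)$, so $\operatorname{Re}\zeta=\varepsilon\delta+O(\varepsilon^2)<0$.

At the origin, each parity class has a $2\times2$ Jordan block when $\varepsilon=0$. The generalized eigenvectors $(S+tS',0)$ and $(0,-tS)$ have pairing 1 with the adjoint vectors. A perturbed block $\left(\begin{smallmatrix}0&1\\0&\zeta\end{smallmatrix}\right)$ has left null vector $(-\zeta,1)$. By (S1), the two nonzero eigenvalues are thus $-\varepsilon\gamma_a$ and $-\varepsilon\gamma_f$ to leading order.

Apart from the two symmetry modes, the spectrum of the sectorial linearization therefore lies strictly in the left half-plane.

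## B. Reduction to the pulse coordinates

We use the projection method of Ref. [12], including its device of damping the neutral modes. The overlap matrix below also appears in Ref. [14]. What we need in addition is that this matrix gives the only contribution of order $rh^2$. In this section $\varepsilon$ is fixed, and constants may depend on it but not on $n$.

**The projected equations.** After removing the phase $\int\eta^2dz/2$, Eq. (1) reads

$$\dot A=D(\partial_t^2-\lambda^2)A+\mathcal N(A),$$

where $\mathcal N$ contains the cubic and quintic terms. Set

$$A=U_1+U_2+w,\qquad U_j=e^{i\varphi_j}U(t-t_j;g),\qquad \xi=(\varphi_1,t_1,\varphi_2,t_2).$$

Let $V_k=\partial_{\xi_k}(U_1+U_2)$, and let $W_k$ be the corresponding shifted and rotated adjoint modes. Then

$$\dot w=\mathcal Lw+\mathcal R+\mathcal N_2(w)-\sum_k\dot\xi_kV_k-\dot g\,\partial_g(U_1+U_2).$$

Here $\mathcal L$ is the linearization at $U_1+U_2$, the term $\mathcal N_2$ is at least quadratic in $w$, and $\mathcal R=\mathcal N(U_1+U_2)-\mathcal N(U_1)-\mathcal N(U_2)$.

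We define $\dot\xi$ by requiring $\frac d{dz}\langle W_j,w\rangle=-\langle W_j,w\rangle$. This means

$$\begin{aligned}\sum_k\big[\langle W_j,V_k\rangle-\langle\partial_{\xi_k}W_j,w\rangle\big]\dot\xi_k={}&\langle W_j,\mathcal R-\dot g\,\partial_g(U_1+U_2)\rangle\\&+\langle W_j,w+\mathcal Lw+\mathcal N_2\rangle+\dot g\langle\partial_gW_j,w\rangle.\end{aligned}\tag{S2}$$

Outside a large fixed interval of $x$, we freeze the separation in $U_j$, $V_k$ and $W_k$ by a smooth cutoff, and keep the same definition of $\dot\xi$.

Since $m\le r_n^{-2}$, we have $|U_1U_2|=O(h)$. Each term of $\mathcal R$ and of $\mathcal L^TW_j$ contains such a product of overlapping tails and one more localized factor. Consequently,

$$\|\mathcal R\|_{H^1}+\|\mathcal L^TW_j\|_{L^2}=O(h),\qquad \langle W_j,V_k\rangle=\delta_{jk}+O(rh),\qquad \dot g=O(h/r^2).$$

These bounds persist under differentiation in $\xi$ and $\vartheta$. For $w=h\hat w$ with $\hat w$ bounded in $H^1$, we obtain

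$$\dot\xi=O(h),\qquad \dot\vartheta=O(h),\qquad \dot{\hat w}=(\mathcal L-\Pi)\hat w+\hat{\mathcal R}(\xi,\vartheta)+O(rh),$$

with the same bounds for derivatives. Here $\Pi=\sum_jV_j\langle W_j,\cdot\rangle$ and $\hat{\mathcal R}$ is bounded.

**The invariant manifold.** For one pulse, $\mathcal L-\Pi$ generates an exponentially decaying semigroup, by Section A. For two pulses, split $\hat w$ by a smooth partition of unity at the midpoint $t_c$, and evolve each piece with the semigroup of its own pulse.

On a fixed interval $0\le z\le z_0$, these semigroups are also bounded with the weights $e^{\pm\alpha(t-t_c)/2}$. The potential and the projection of the other pulse therefore act on each piece with norm $O(e^{-\alpha r/4})$. By Duhamel's formula, $\|e^{z_0(\mathcal L-\Pi)}\|\le1/4$ for a suitable $z_0$ and all large $n$.

Over the distance $z_0$, the coordinates $\xi$ move by $O(h)$. The variation of $D$ changes the free propagator, an explicit Fourier multiplier, by $O(m)$ in norm and smoothly in $\vartheta$. On a sufficiently large ball in $\hat w$, the time-$z_0$ map therefore has the form

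$$(y,\hat w)\mapsto\big(y+f_1(y,\hat w),\,f_2(y,\hat w)\big),\qquad y=(\xi,\vartheta).$$

Both $f_1$ and $f_2$ are bounded in $C^3$, $f_1=O(h)$ in $C^1$, $f_2$ maps into the ball, and $\|\partial_{\hat w}f_2\|\le1/2$.

For such a map with small $f_1$, the attractive invariant-manifold theorem [18] applies. It states that the points with complete backward orbits form a graph $\hat w(y)$, whose $C^2$ norm is controlled by these bounds, and which attracts all orbits exponentially with asymptotic phase. The same graph is obtained in any larger fixed ball. It is therefore invariant under the flow and under the two symmetries.

On the graph, $\langle W_j,w\rangle=0$, since this quantity would otherwise grow without bound as $z\to-\infty$. All terms of (S2) that contain $w$ are then $O(h^2)$ in $C^1$.

**The remaining terms.** Place the first pulse at $t_1=\varphi_1=0$, let $W_k$ be one of its adjoint modes, and put $E=e^{-\lambda r+i\varphi_2}$.

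*Terms of $\mathcal R$ linear in $U_2$.* Replacing $U_2$ by its tail $f=U^\infty Ee^{\lambda t}$ costs $O(rh^3)$. The adjoint equation then gives

$$\langle W_k,\mathcal N'(U)f\rangle=-\operatorname{Re}\big[D(fW_k'-f'W_k)\big]_{-\infty}^{\infty}=\operatorname{Re}(c_kE).$$

*Other terms of $\mathcal R$.* The cubic ones give the integrands $W_kU_1|U_2|^2$ and $W_k\bar U_1U_2^2$. For $0<t<r$, these equal constants of order $h^2$ times

$$e^{\mp2i\omega t}\left[1+O\big(e^{-2\alpha t}+e^{-2\alpha(r-t)}\big)\right].$$

Since $\omega\neq0$, their integrals are $O(h^2)$, without a factor $r$. The quintic terms and the exterior of the gap contribute $O(h^2)$ by direct estimation.

*Terms containing $\dot g$.* The cross terms are $O(h/r^2)\cdot O(r^2h)=O(h^2)$. The diagonal terms vanish for the positions, by parity. For the phases they give a common rotation of size $O(h/r^2)$, whose effect through the overlap matrix is $o(h^2)$.

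*The overlap matrix.* In the gap, $W_kU_2$ equals the constant $W_k^\infty U^\infty E$, and $\partial_tU_2=\lambda U_2$, up to corrections localized at the two ends. Hence

$$\langle W_k,\,i\dot\varphi_2U_2-\dot t_2\partial_tU_2\rangle=\operatorname{Re}\big[c_kE\,\tau(i\dot\varphi_2-\lambda\dot t_2)\big]+O(h^2).$$

Derivatives in $\xi$ leave the form of these estimates unchanged, and a derivative in $\vartheta$ brings a factor $O(mr)=O(1/r)$. Substitution in (S2), followed by reflection for the second pulse, gives Eq. (7).

## C. Selection of the vibration: proof of Theorem 1(i)

**The function $M$.** Put $\kappa=1-1/L$. Then $\operatorname{div}(\varpi G)$ equals $e^{-\kappa x}\sin^{b-1}\psi$ times

$$a(a-1)-\kappa a\big[(a-1)x-aL+(B+L-1)\cos^2\psi-aB\sin^2\psi\big]+J(b\cos^2\psi-\sin^2\psi).$$

We compare $M$ with the positive increasing function

$$K(\ell)=\iint e^{-\kappa x}\sin^{b-1}\psi\,\cos^2\psi\,dx\,d\psi,$$

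where the integral is again over the interior of the contour.

Take Laplace transforms with the kernel $e^{-(Z-1)\ell}$. Up to a common factor, both transforms become integrals over the strip with the weight $v^{Z-1}e^{-(Z-L)v}\sin^{bZ-1}\psi$. This weight is integrable exactly for $Z>L$, and its averages are

$$\overline x=-\frac{L^2}{Z-L},\qquad \overline{\cos^2\psi}=\frac1{bZ+1}.$$

The ratio of the transform of $M$ to that of $K$ is therefore

$$\begin{aligned}N(Z)&=(bZ+1)\Big[a(a-1)+\kappa a^2L+\frac{\kappa a(a-1)L^2}{Z-L}\Big]-\kappa a(B+L-1)+\kappa a^2BbZ+Jb(1-Z)\\&=N_1(Z-1)+N_0-\frac{N_2}{Z-L},\end{aligned}\tag{S3}$$

where $N_0$ is a constant and

$$N_1=b\left[a^2\left(L+\kappa B-\tfrac23B\right)-aB+B-1\right],\qquad N_2=aL(L-1)(1-a^2).$$

Since $\kappa>2/3$, $L>B$ and $B-1>B/2$, we have $N_1>bB(a^2-a+\frac12)>0$. The hypothesis $a<1$ gives $N_2>0$. Inverting the transform, with $K(0)=0$, yields

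$$\frac{M(\ell)}{K(\ell)}=N_1\frac{K'(\ell)}{K(\ell)}+N_0-N_2\int_0^\ell e^{(L-1)y}\,\frac{K(\ell-y)}{K(\ell)}\,dy.\tag{S4}$$

We claim that $K$ is log-concave. With $y=-b\ln\sin\psi$, it is the integral over $(x,y)$ of the log-concave function

$$\frac2b\,e^{-\kappa x-y}\big(1-e^{-2y/b}\big)^{1/2}$$

on the set $y>0$, $v-1-\ln v+y<\ell$. This set is convex in $(x,y,\ell)$. Prékopa's theorem [19], that marginals of log-concave functions are log-concave, proves the claim.

Thus $K'/K$ decreases from $+\infty$ to the abscissa of convergence of the transform of $K$, which is $L-1$. The derivative of the integral in (S4) is

$$\int_0^\ell e^{(L-1)y}\frac{K(\ell-y)}{K(\ell)}\left[\frac{K'}K(\ell-y)-\frac{K'}K(\ell)\right]dy>0.$$

The integral tends to 0 as $\ell\to0$. It diverges as $\ell\to\infty$, because its integrand then increases to 1.

Hence $(M/K)'<0$, and $M/K$ falls from $+\infty$ to $-\infty$. It has a single zero $\ell_*$. For $\ell\ge\ell_*$,

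$$M'=K'\,(M/K)+K\,(M/K)'<0.$$

**The period.** From $T=e^\ell I'(\ell)/L^2$ we obtain, for $Z>0$,

$$\hat T(Z)=\int_0^\infty e^{-Z\ell}\,T\,d\ell=\frac{\sqrt\pi\,e^{Z+L}\,\Gamma(Z)}{L\,(Z+L)^Z}\,\frac{\Gamma(bZ/2)}{\Gamma(bZ/2+1/2)}.$$

We apply Binet's formula for $\ln\Gamma(Z)$, together with

$$L-Z\ln\Big(1+\frac LZ\Big)=\int_0^L\frac{y\,dy}{Z+y},\qquad \ln\frac{\sqrt y\,\Gamma(y)}{\Gamma(y+\frac12)}=\int_0^\infty e^{-yt}\,\frac{\tanh(t/4)}{2t}\,dt.$$

The result is $Z\hat T=T_0\exp\hat f$, where $T_0=2\pi/\sqrt{aL}$ and $\hat f$ is the Laplace transform of

$$f(\ell)=\frac1\ell\Big(\frac1{e^\ell-1}-\frac1\ell+\frac12\Big)+\int_0^Lye^{-y\ell}\,dy+\frac{\tanh(\ell/2b)}{2\ell}.$$

All three terms are positive. Expanding the exponential gives a series of convolutions,

$$T'=T_0\big(f+\tfrac1{2!}f*f+\cdots\big)>0.$$

Finally, $Z\hat T\sim2e^L/(aZ)$ as $Z\to0$. Since $T$ increases, this implies $T\to\infty$ and $T=O(\ell)$. ∎

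## D. The tongue coefficients: proof of Theorem 2(iii)

**One term of $C_{pq}$.** Consider system (3) with $\nu=0$, started at the angle $\theta_0$. Choose the initial action so that $\theta$ advances by $2\pi q$ in $p$ modulation periods. By the normal form leading to (10), the action changes by

$$\Delta I=qT\mu^qC_{pq}\sin p\theta_0+O(\mu^{q+1}).$$

This leading term is unchanged by a periodic change of variables that is $O(\mu)$-close to the identity. We may therefore compute it in the variables $\tilde X=(x+k_2u,\psi)$, where

$$\frac{d\tilde X}{ds}=e^{\zeta_2\cos\vartheta}F(\tilde X)+\zeta_1\Big(\frac{d\cos\vartheta}{ds},\,0\Big),\qquad \zeta_1=k_2\mu,\quad \zeta_2=(k_2-k_1)\mu.$$

In particular, $C_{pq}$ is a homogeneous polynomial of degree $q$ in $(k_1,k_2)$.

For $\zeta_1=0$, the drive only reparametrizes time, so $\Delta I=0$. The motion lies on a contour $\ell+O(\zeta_2^2)$, with $\theta=\theta_0+q\Theta/p$. Here $d\Theta/d\vartheta$ is $e^{\zeta_2\cos\vartheta}$ divided by its mean, and $\Theta(0)=0$. To first order in $\zeta_1$,

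$$\Delta I=\zeta_1\oint\partial_xI\;d(\cos\vartheta),\qquad \partial_xI=TLe^{-\ell}\,(1/v-1).\tag{S5}$$

Expand $\cos\vartheta=\sum_lb_l\cos l\Theta$. Each power of $\zeta_2$ shifts a harmonic by at most one, so $b_l=O(\zeta_2^{l-1})$ for $l\ge1$. For the same reason, the leading coefficient is found by replacing $d\Theta/d\vartheta$ with $\exp(\zeta_2e^{i\vartheta}/2)$.

In the variables $y=-\zeta_2e^{i\vartheta}/2$ and $y_0=-\zeta_2e^{i\Theta}/2$, this relation becomes $y_0\,dy/dy_0=ye^y$. Its solution $y=\sum_ln_ly_0^l$ has $n_1=1$, and $(l-1)n_l$ is the coefficient of $y_0^l$ in $y^2+y^3/2!+\cdots$. By induction, every $n_l$ is positive. To leading order, $b_l=n_l(-\zeta_2/2)^{l-1}$.

The integral (S5) pairs the harmonic $jp$ of $1/v$ with $b_{jq}$, and the lowest order comes from $j=1$. That term equals $2\pi pq\,\zeta_1Le^{-\ell}Y_pb_q\sin p\theta_0$. Hence

$$C_{pq}=\frac{2\pi pLe^{-\ell}Y_p}{T}\,n_q\,k_2\Big(\frac{k_1}2\Big)^{q-1}+\big(\text{terms divisible by }k_2^2\big).\tag{S6}$$

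For $q=1$, this is Eq. (6).

As $\rho$ varies, $(k_1,k_2)$ moves along a straight line. The line misses the origin, since $k_1$ vanishes only at $\rho=3$, where $k_2=4/\sigma$. If $Y_p(\ell)\ne0$, the homogeneous polynomial (S6) is nonzero, so $C_{pq}(\ell)$ vanishes for at most $q$ values of $\rho$. It remains to study $Y_p$.

**The harmonics $Y_p$.** Along an orbit, $1/v$ is even in $s$ and strictly decreasing on $(0,T/2)$. Therefore $Y_1>0$ for every $\ell$.

For general $p$, let $\ell\to\infty$. On the contour, $e^{-\ell}/v=e^{1-v}\sin^b\psi$. On the arc $v\le1/2$, we have $L/2\le x<L$ and $|ds|=e^x|d\psi|/(x\sin\psi)$. At fixed $\psi$ on this arc, $v\to0$ and $s$ stays bounded, while $T\to\infty$. The rest of the contour contributes at most $2Te^{-\ell}\to0$ to $e^{-\ell}Y_p$. By dominated convergence,

$$e^{-\ell}Y_p(\ell)\to\frac{e^{L+1}}L\int_0^\pi\sin^{b-1}\psi\,d\psi>0.\tag{S7}$$

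The convergence is locally uniform in $(a,B)$, including at $a=1$.

At $a=1$ we have $N_2=0$, and Eqs. (S3) and (S4) give

$$M/K\ge N_1(L-1)+N_0=N(L)=2\kappa B>0$$

for every $\ell$. By continuity, $\ell_*\to\infty$ as $a\to1$ at fixed $B$. By (S7), $Y_p(\ell_*)>0$ when $a$ is close enough to 1.

Since $\ell_*$ is a simple zero, $Y_p(\ell_*)$ is real-analytic on the connected domain $0<a<1$, $B>2$. It is not identically zero, so its zero set has measure zero. Taking countable unions over $p$ and $q$ completes the proof. ∎
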